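\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\newcommand\QQ{\mathbb{Q}}
\newcommand\Qbar{\overline{\mathbb{Q}}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\Aff{\mathbb{A}}
\newcommand\gV{\mathcal{V}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\kbar{{\overline{k}}}
\newcommand\Kbar{{\overline{K}}}
\newcommand\hh{\hat h}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\Large Density of rational points on elliptically fibered varieties,\\ uniformly in the field}\\
\bigskip

\begin{minipage}{5in}
\it Let $V$ be a variety in characteristic zero whose general points are joined by chains of fibers of finitely many elliptic fibrations, for instance a surface with two such fibrations. Unless the fibrations are of Kummer type, we show how to compute a single proper closed subset $Z$ of $V$ with the following property: over every extension field, and on every twist of $V$, one rational point outside $Z$ makes the rational points Zariski dense. This removes the bound on the degree from a theorem of van Luijk, in particular for all K3 surfaces of Picard number at most $17$ with two elliptic fibrations. Examples show that neither the Kummer exception nor the set $Z$ can be omitted.
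\end{minipage}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Our starting point is a theorem of van Luijk \cite{vL}. The terms used in it are recalled in Section \ref{settings}.

\begin{theorem}\label{old}
Let $V$ be a smooth projective surface with two different elliptic fibrations over a number field $k$, and let $d$ be an integer. One can compute a closed subset $Z_d\subsetneq V$ such that, whenever $K\supset k$ satisfies $[K:\QQ]\leq d$, every twist of $V$ with a $K$-point off $Z_d$ has a Zariski dense set of $K$-points.
\end{theorem}

This extends work of Logan, McKinnon, and van Luijk \cite{LMvL} and of Swinnerton-Dyer \cite{SD}. The set $Z_d$ is built from Merel's torsion bound, so it grows with $d$. When both fibrations have nonconstant $j$-invariant, van Luijk also gives a set that does not depend on $d$. The price is that the number of points required off this set depends, ineffectively, on $K$.

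Later work on unlikely intersections is independent of degrees, but concerns automorphisms. Cantat and Dujardin \cite{CD} consider groups of surface automorphisms over a number field that contain parabolic and loxodromic elements, and show that finite orbits are dense only in Kummer examples. Corvaja, Tsimerman, and Zannier \cite{CTZ} confine finite orbits to a curve for two nonisotrivial elliptic fibrations that each have a zero section and a section of infinite order. For translations in higher dimension see \cite{DT,ADT}. These results do not apply to fibrations without translations of infinite order, such as those on a K3 surface of Picard number $2$, and they are not stated effectively.

We prove that one point suffices, off a computable set that is independent of the field. We need no sections, we allow isotrivial fibrations apart from an exception of Kummer type, and the dimension is arbitrary. New points on a fiber are produced as in \cite{HT,BT,LMvL,SD,vL}. The idea of treating torsion for two fibrations as an unlikely intersection along one fiber comes from \cite{CTZ}, and we obtain uniformity from fiber powers, as in \cite{Stoll,DGH2}. The nondensity statement that this requires is due to K\"uhne \cite{Kuhne}; see also Gao and Habegger \cite{GH}. We make it effective in Proposition \ref{effective} by searching for a small section of an adelic line bundle. The duality between small sections and lower bounds for heights is used to compute essential minima of heights on $\Qbar$ in \cite{BMQS}.

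\section{Setting and main theorems}\label{settings}

Throughout, $k$ is a field of characteristic zero and $V$ is a smooth, projective, geometrically integral variety over $k$ of dimension at least $2$. For $i=1,\dots,s$ we are given an elliptic fibration $f_i\colon V\to C_i$. By this we mean a morphism onto a smooth projective variety whose generic fiber is a geometrically connected curve of genus one; no section is required. We write $L_i$ for an algebraic closure of $k(C_i)$ and $\gV_i$ for the generic fiber of $f_i$ over $L_i$. The $j$-invariant of the fibers is a rational function on $C_i$, called the $j$-map of $f_i$.

As in \cite{vL}, we are also given rational maps $\alpha_i\colon V\dashrightarrow V$ with $f_i\circ\alpha_i=f_i$ that do not act on $\gV_i$ as a translation. Choose a dense open subset $C_i^\circ\subset C_i$ over which $f_i$ is smooth and $\alpha_i$ is a morphism. For a surface we may and do take the whole locus of smooth fibers. Set $V_i^\circ=f_i^{-1}(C_i^\circ)$ and $V^\circ=\bigcap_i V_i^\circ$, and let $J_i\to C_i^\circ$ be the relative Jacobian. The morphism
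$$
\chi_i\colon V_i^\circ\to J_i,\qquad P\mapsto (P)-(\alpha_i(P)),
$$
is nonconstant on every fiber.

A \emph{chain} of type $(i_1,\dots,i_r)$ is a sequence of geometric points $P_0,\dots,P_r$ of $V^\circ$ with $f_{i_\nu}(P_{\nu-1})=f_{i_\nu}(P_\nu)$ for all $\nu$. We {\bf assume} that for some type the pairs $(P_0,P_r)$ are Zariski dense in $V\times V$. For a surface with two different fibrations, the type $(1,2)$ has this property.

\begin{definition}
Let $K$ be any field extension of $k$. A twist of $V$ over $K$ is a variety $W$ with fibrations $g_i\colon W\to D_i$ and rational maps $\beta_i\colon W\dashrightarrow W$, all defined over $K$, such that $(W,(g_i),(\beta_i))$ becomes isomorphic to $(V,(f_i),(\alpha_i))$ over $\Kbar$. We write $\varphi\colon W_\Kbar\to V_\Kbar$ for the map underlying any such isomorphism.
\end{definition}

The twists in \cite{vL} are those that are already defined over $k$.

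\begin{definition}
We say that $f_l$ is constant along $f_i$ if the generic fiber of $J_l$, viewed over the field $L_i(\gV_i)\supset k(V)$, is isomorphic to an elliptic curve defined over $L_i$. The fibrations are of Kummer type if some $f_l$ is constant along all of $f_1,\dots,f_s$.
\end{definition}

An elliptic curve over $L_i(\gV_i)$ whose $j$-invariant lies in $L_i$ is the twist of a curve $E_0/L_i$ by a Galois character $\kappa$ with values in $\operatorname{Aut}(E_0)$. It is defined over $L_i$ exactly when $\kappa$ is trivial, that is, when a certain explicit function is a square, a fourth power, or a sixth power. Constancy is therefore decidable, and it is unaffected by enlarging the algebraically closed field $L_i$. The basic examples of Kummer type are the two projections on a product of elliptic curves and on its Kummer surface.

All our data descend to a finitely generated field. A subset of $V$ is \emph{explicitly computable} if an algorithm produces its equations from equations for $V$, the $f_i$, and the $\alpha_i$ over such a field. We can now state the main theorem.

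\begin{theorem}\label{mainone}
Suppose the fibrations are not of Kummer type. Then there is an explicitly computable closed subset $Z\subsetneq V$ with the following property. If $K$ is any field extension of $k$, and $W$ is any twist of $V$ over $K$ that has a $K$-point outside $\varphi^{-1}(Z)$, then $W(K)$ is Zariski dense in $W$.
\end{theorem}

The hypothesis excludes little.

\begin{theorem}\label{maintwo}
In each of the following cases the fibrations are not of Kummer type, so that Theorem \ref{mainone} applies.
\begin{enumerate}
\item All $j$-maps are nonconstant.
\item $V$ is a surface, $s=2$, and at least one $j$-map is nonconstant.
\item $V$ is a surface, $s=2$, and $V_\kbar$ is neither uniruled nor rationally dominated by a product of two elliptic curves. This covers all K3 surfaces of geometric Picard number at most $17$.
\end{enumerate}
\end{theorem}

In particular, in van Luijk's second theorem mentioned in the introduction, a single point is enough, and only one of the $j$-maps has to be nonconstant. Our last theorem shows that the two most obvious strengthenings of Theorem \ref{mainone} are false.

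\begin{theorem}\label{mainthree}
\begin{enumerate}
\item There is an abelian surface over a number field, with two fibrations, for which no closed subset $Z\subsetneq V$ has the property of Theorem \ref{mainone}, even if we only consider $W=V$ and number fields $K$.
\item There is a geometrically simply connected threefold over a number field, with three fibrations, for which no closed subset $Z\subsetneq V$ has the property of Theorem \ref{mainone}.
\item There is a K3 surface over $\QQ$, with two fibrations not of Kummer type, for which every closed subset with that property contains a curve of genus $9$.
\end{enumerate}
\end{theorem}

\begin{remark}
Maps $\alpha_i$ always exist: a line bundle $\mathcal L$ of degree $m\neq0$ on the fibers $F$ of $f_i$ defines one with $\chi_i(P)=m(P)-\mathcal L|_F$; see \cite{vL}. If $V$ is a surface and $C_1,C_2$ have genus zero, we may use $f_2^*\omega_{C_2}$ for $f_1$ and $f_1^*\omega_{C_1}$ for $f_2$. Every form of $(V,f_1,f_2)$ is then a twist.

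An example of dimension three is a general hypersurface of bidegree $(3,3)$ in $\PP^2\times\PP^2$ with its two projections. Chains of type $(1,2,1)$ join its general points, and both $j$-maps are nonconstant.
\end{remark}

Two questions are not settled here. We do not know whether the conclusion of Theorem \ref{mainone} holds for all K3, Enriques, and rational surfaces of Kummer type. We also do not decide van Luijk's suggestion that $Z=\emptyset$ might work for K3 surfaces over number fields; part (3) of Theorem \ref{mainthree} refutes it only over finitely generated fields. Our algorithm comes with no bound on its running time.

Section \ref{torsion} contains the effective result on torsion points. In Section \ref{explicit} we construct $Z$ and prove Theorems \ref{mainone} and \ref{maintwo}. Theorem \ref{mainthree} is proved in Section \ref{examples}.

\section{Torsion points in families}\label{torsion}

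We use Merel's theorem only in the following well-known qualitative form.

\begin{lemma}\label{merel}
For every finitely generated field $K$ of characteristic zero, some integer $N>0$ kills the torsion of $E(K)$ for all elliptic curves $E$ over $K$.
\end{lemma}
\begin{proof}
A point of order $n\geq4$ gives a noncuspidal $K$-point of $X_1(n)$. If this point is algebraic over $\QQ$, it is defined over the number field $K\cap\Qbar$, and \cite{Merel} bounds $n$. Otherwise the function field of $X_1(n)$ embeds in $K$. The genus of $X_1(n)$ is then at most the dimension of the space of regular $1$-forms on a smooth projective model of $K$, which again bounds $n$.
\end{proof}

Let $\sigma$ be a section of an abelian scheme $\cA$ over an irreducible variety $X/\Qbar$. We call $\sigma$ \emph{free} if it lies in no proper algebraic subgroup of the geometric generic fiber. It is \emph{nondegenerate} if its Betti map has real rank $2\dim X$ somewhere; we use this notion only through Theorem \ref{known}. Let $\mu(\cA,\sigma)$ be the dimension of the image of $\sigma(X)$ in the universal abelian variety. Equivalently, it is the least transcendence degree of an algebraically closed field over which the geometric generic fiber of $(\cA,\sigma)$ can be defined. It is invariant under isogeny.

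\begin{theorem}[Gao; Dimitrov, Gao, Habegger; K\"uhne]\label{known}
Let $X/\Qbar$ be smooth, irreducible, and quasi-projective, with the Weil height $h$ of a projective embedding. Let $\sigma$ be a free section of a fiber product $\cA$ of $e$ elliptic schemes over $X$, and let $\hh$ be the sum of the N\'eron--Tate heights of the factors.
\begin{enumerate}
\item \cite[Theorem 1.1]{Gao} If $\sigma$ is degenerate, then after a finite base change there is an abelian subscheme $\cB\subset\cA$, of relative dimension $b$ say, with $\mu(\cA/\cB,\sigma)<\dim X-b$.
\item \cite[Theorems 1.6 and B.1]{DGH} If $\sigma$ is nondegenerate, then there are $c_1>0$ and $c_2$ such that $\hh(\sigma(p))\geq c_1h(p)-c_2$ for all algebraic points $p$ of a dense open subset of $X$.
\item \cite[Theorem 1]{Kuhne} If $\dim X<e$, then there is $c_3>0$ such that $\hh(\sigma(p))\geq c_3$ for all algebraic points $p$ of a dense open subset of $X$.
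\end{enumerate}
\end{theorem}

The next theorem is the implication ``nonnegative essential minimum implies pseudo-effective'' of \cite{QY}. The semipositive case is due to Balla\"y \cite{Ballay}.

\begin{theorem}[Qu, Yin]\label{quyin}
Let $\overline N$ and $\overline H$ be adelic line bundles on an integral projective variety over $\QQ$. Suppose that the height attached to $\overline N$ is nonnegative on a dense open subset and that $\overline H$ is big. Then $\overline N+\overline H$ is big. In particular, a positive multiple of it has a nonzero section of supremum norm at most $1$ at every place.
\end{theorem}

The existence of the open set in the following proposition is a consequence of K\"uhne's theorem. What we need is to compute it.

\begin{proposition}\label{effective}
Let $\sigma$ be a free section of a fiber product $\cA$ of $g$ elliptic schemes over an irreducible variety $Y/\Qbar$ with $\dim Y<g$. One can compute a dense open subset $Y^\circ\subset Y$ such that $\sigma$ has infinite order at every geometric point of $Y^\circ$.
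\end{proposition}

\begin{proof}
Write $E_\lambda$ for the curve $y^2=x(x-1)(x-\lambda)$, and normalize $\hh(Q)=\lim 4^{-r}h(x(2^rQ))$. Tate's telescoping argument, applied to the duplication formula, gives an explicit absolute integer $c\geq1$ with
\begin{equation}\label{tate}
|\hh(Q)-h(x(Q))|\leq c\,(h(\lambda)+1)\qquad\text{for all }\lambda\in\Qbar\setminus\{0,1\},\ Q\in E_\lambda(\Qbar).
\end{equation}

\emph{Step 1: a nondegenerate quotient.} This reduction follows \cite{Kuhne}. A \emph{presentation} of length $e\geq 1$ consists of a dominant, generically finite morphism $Y'\to Y$ with $Y'$ irreducible, functions $\lambda_1,\dots,\lambda_e\colon Y'\to\Aff^1\setminus\{0,1\}$, and a surjective homomorphism $\cA\times_YY'\to\prod_\nu E_{\lambda_\nu}$ over $Y'$. After shrinking $Y'$, the image of $\sigma$ has regular affine coordinates $(x_\nu,y_\nu)_\nu$. Let $X$ be a smooth dense open subset, on which $\lambda_\nu\neq0,1$, of the closure of the image of $(\lambda_\nu,x_\nu,y_\nu)_\nu\colon Y'\to\Aff^{3e}$. The tautological section $\tau=(\tau_\nu)_\nu$ of $\prod E_{\lambda_\nu}$ over $X$ is free. Its invariant $\mu$ equals $\dim X$, because an algebraically closed field of definition of the pair contains all $\lambda_\nu,x_\nu,y_\nu$.

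Presentations of length $g$ exist and have $\dim X\leq\dim Y<g$. Among the presentations with $\dim X<e$, take one with $e$ minimal. Suppose $\tau$ were degenerate. Theorem \ref{known}(1) would give a quotient of relative dimension $e-b$ with
$$
0\leq\mu<\dim X-b<e-b.
$$
Here $b>0$, since $\tau$ itself has $\mu=\dim X$. The quotient is generically isogenous to a product of $e-b$ of the curves $E_{\lambda_\nu}$, so it yields a presentation that contradicts minimality. Hence $\tau$ is nondegenerate.

\emph{Step 2: an inequality of Weil heights.} Let $M\subset\Aff^{2e}_\QQ$ be the Zariski closure over $\QQ$ of the image of $(\lambda_\nu,x_\nu)_\nu$. It is an integral variety over $\QQ$. On $M(\Qbar)$ put
$$
H=\log3+\sum_\nu\big(h(\lambda_\nu)+h(x_\nu)\big).
$$
The height $\hh(\tau)$ depends only on the point of $M$ and is Galois invariant. Parts (2) and (3) of Theorem \ref{known} therefore give $\epsilon>0$ with $\hh(\tau)\geq\epsilon H$ on a dense open subset of $M$. Set $a=ce$, choose $r$ with $4^r\epsilon\geq2a+1$, and let $u_\nu=x(2^r\tau_\nu)$. As $\tau_\nu$ has infinite order, $u_\nu$ is a rational function on $M$. By \eqref{tate} we have, on a dense open subset,
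\begin{equation}\label{weil}
\sum_\nu h(u_\nu)\geq4^r\hh(\tau)-aH\geq(a+1)H.
\end{equation}

\emph{Step 3: a certificate.} Let $\overline M\subset(\PP^1)^{3e}$ be the closure of the graph of $(u_\nu)_\nu$. Equip $\mathcal O(1)$ on $\PP^1$ with the metrics that define the Weil height. Let $\overline N$ be the sum of its pull-backs to $\overline M$ under the $u_\nu$. Let $\overline H$ be the sum of its pull-backs under the $\lambda_\nu$ and the $x_\nu$, with the archimedean norm divided by $3$. The associated heights are $\sum h(u_\nu)$ and $H$. The bundle $\overline H$ is big, since it is semipositive, its underlying line bundle is big, and its height is at least $\log 3$.

By \eqref{weil} and Theorem \ref{quyin}, applied to $\overline N-(a+1)\overline H$, some multiple $n(\overline N-a\overline H)$ with $n\geq1$ has a nonzero section of norm at most $1$ everywhere. In the affine trivialization this section is a rational function $R_1/R_2$, where $R_1,R_2$ are integer polynomials that do not vanish identically on $M$. Let $M^\circ\subset M$ be the dense open subset where $R_1R_2\neq0$ and, for all $\nu$, we have $\lambda_\nu\neq0,1$ and $u_\nu\neq\infty$. Put $\gamma_\infty=3$, and $\gamma_v=1$ for the finite places $v$ of $\QQ$. Dropping the factors $\max(1,|x_\nu|_v)$ from the bound on the norm, we obtain for every place $v$
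\begin{equation}\label{cert}
\gamma_v^{na}\,|R_1|_v\prod_\nu\max(1,|\lambda_\nu|_v)^{na}\ \leq\ |R_2|_v\prod_\nu\max(1,|u_\nu|_v)^{n}\qquad\text{on }M^\circ(\CC_v).
\end{equation}
A \emph{certificate} is any presentation, minimal or not, together with $r,n,R_1,R_2$ for which $M^\circ$ is nonempty and \eqref{cert} holds at all places with $a=ce$. We have shown that a certificate exists.

\emph{Step 4: a certificate excludes torsion.} Suppose that all $\tau_\nu$ are torsion at some geometric point of $M^\circ$. Being killed by a given integer is a closed condition over $\QQ$, so we may take this point to be algebraic. The product formula turns \eqref{cert} into
$$
a\Big(\log3+\sum_\nu h(\lambda_\nu)\Big)\leq\sum_\nu h(u_\nu).
$$
By \eqref{tate}, the right-hand side is at most $a\big(1+\sum h(\lambda_\nu)\big)$, a contradiction. So we may take for $Y^\circ$ any dense open subset of the image in $Y$ of the preimage of $M^\circ$ in $Y'$.

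\emph{Step 5: finding a certificate.} Candidates are described by finitely many algebraic numbers and can be enumerated. For $v=\infty$, condition \eqref{cert} is decidable by Tarski's theorem. For finite $v$, it is one first-order sentence about valued fields, the same for all $v$. The theory of an algebraically closed, nontrivially valued field of characteristic zero is determined by its residue characteristic \cite{Robinson}, and a nonprincipal ultraproduct of the $\CC_v$ has residue characteristic zero. Hence the sentence holds for all finite $v$ if and only if it holds in all such fields. By the completeness theorem, this happens if and only if it has a formal proof from their axioms. We run through all pairs of a candidate and a formal proof. By Step 3 this search ends.
\end{proof}

\section{Explicit subsets}\label{explicit}

In this section $k$ is finitely generated, which is no loss of generality. For an integer $x$, let $T_i(x)$ be the closure of the set of $P\in V_i^\circ$ for which $\chi_i(P)$ has order at most $x$. It is a proper closed subset of $V$, and it can be computed with division polynomials. Our first aim is to bound the number of points on a fiber at which two of the maps $\chi_i$ are torsion.

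\begin{lemma}\label{independent}
Suppose $f_l$ is not constant along $f_i$, and let $P_1,\dots,P_m$ be independent generic points of $\gV_i$ over $L_i$. Then the point $\big(\chi_i(P_\nu),\chi_l(P_\nu)\big)_{\nu\leq m}$ lies in no proper algebraic subgroup of the corresponding product of $2m$ elliptic curves.
\end{lemma}
\begin{proof}
Work over an algebraic closure $\Omega$ of $L_i(P_1,\dots,P_m)$. Write $a_\nu=\chi_i(P_\nu)\in J$, with $J$ the Jacobian of $\gV_i$, and $b_\nu=\chi_l(P_\nu)\in E_\nu$, with $E_\nu$ the fiber of $J_l$ over $f_l(P_\nu)$. Each $b_\nu$ has infinite order, because $P_\nu$ lies over the generic point of $V$. If the lemma fails, there are an elliptic curve $E'$ and homomorphisms $\phi_\nu\colon J\to E'$ and $\psi_\nu\colon E_\nu\to E'$, not all zero, with
\begin{equation}\label{relation}
\sum_\nu\phi_\nu(a_\nu)+\sum_\nu\psi_\nu(b_\nu)=0.
\end{equation}
The point $(a_\nu)_\nu$ is generic on $J^m$ over $L_i$, so some $\psi_\nu$ is nonzero, say $\psi_1$. As $b_1$ has infinite order, a second homomorphism in \eqref{relation} is nonzero as well. Therefore $E'$ is isogenous to a curve over the algebraic closure $L$ of $L_i(P_2,\dots,P_m)$, and we may take $E'$ to be defined over $L$. Homomorphisms between elliptic curves over $L$ are defined over $L$, so all terms of \eqref{relation} other than $\psi_1(b_1)$ lie in $E'(L(P_1))$. Hence so does $\psi_1(b_1)$.

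Since $E_1$ is isogenous to $E'$, there is an isomorphism $\theta\colon E_1\to E_0$ over $\Omega$ with $E_0$ defined over $L$. The twisting character $\kappa$ of $E_1$ over $L(P_1)$ is nontrivial by hypothesis. Choose $\gamma\in\operatorname{Gal}(\Omega/L(P_1))$ with $\kappa(\gamma)\neq1$. We have $\gamma(\theta b_1)=\kappa(\gamma)\theta b_1$, and the isogeny $\psi_1\theta^{-1}$ is defined over $L$. Thus
$$
0=\gamma(\psi_1b_1)-\psi_1b_1=\psi_1\theta^{-1}\big(\kappa(\gamma)-1\big)\theta b_1.
$$
So an isogeny kills $b_1$, which is a contradiction.
\end{proof}

\begin{lemma}\label{fibers}
One can compute a dense open subset $U\subset V^\circ$ and an integer $B$ such that, for all $i$ and $l$, every geometric fiber $F$ of $f_i$ that meets $U$ satisfies the following.
\begin{enumerate}
\item If $f_l$ is constant along $f_i$, then the pull-back of $J_l$ to $F\cap U$ is a constant elliptic scheme.
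\item If not, then $\chi_i$ and $\chi_l$ are simultaneously torsion at no more than $B$ points of $F\cap U$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both properties survive when $U$ shrinks, so we may treat one pair $(i,l)$ at a time. In the first case, an isomorphism with a constant curve is defined over a finite extension of $k(C_i)$. It spreads out over a dense open subset of the corresponding base change of $V$. We take $U$ so small that every point of $U$ lifts to this subset.

In the second case, let $t$ be the transcendence degree of $k$ and put $m=t+\dim V$. Let $Y_m$ be the $m$-th fiber power of $V^\circ$ over $C_i$, which is geometrically irreducible. Spread $Y_m$ out, together with its $2m$ elliptic schemes and their sections $\chi_i(P_\nu),\chi_l(P_\nu)$, to an irreducible variety over $\Qbar$. That variety has dimension $t+\dim V-1+m=2m-1$. By Lemma \ref{independent} and Proposition \ref{effective} we can compute a dense open subset $Y^\circ\subset Y_m$ without geometric points at which all $2m$ sections are torsion. Intersecting conjugates, we may assume it is defined over $k$.

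Choose $z\in k(V)$ of degree $D>0$ on $\gV_i$. The complement of $Y^\circ$ has smaller dimension than $C_i\times\Aff^m$. We can therefore find a nonzero polynomial $G\in k(C_i)[z_1,\dots,z_m]$ and a dense open subset $U$ with the following properties, for every fiber $F$ meeting $U$. The function $z$ is regular and at most $D$-to-one on $F\cap U$. The specialization $G_F$ is defined and nonzero. Finally, $G_F(z(P_1),\dots,z(P_m))=0$ for every $(P_1,\dots,P_m)\in(F\cap U)^m$ outside $Y^\circ$.

Let $\Theta\subset F\cap U$ be the set where $\chi_i$ and $\chi_l$ are both torsion. Then $\Theta^m$ misses $Y^\circ$, so $G_F$ vanishes on $z(\Theta)^m$. This forces $\#z(\Theta)\leq\deg G$, and we may take $B=D\deg G$.
\end{proof}

Fix such $U$ and $B$. The chains of a given type form a geometrically irreducible variety, since adding a point to a chain is a smooth morphism with geometrically irreducible fibers. The chains contained in $U$ form a nonempty, hence dense, open subset of it. Trying all types in turn, we can thus compute a dense open subset of $V\times V$ whose points are all joined by chains in $U$.

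\begin{definition}\label{defU}
Let $U_0\subset U$ be the first projection of this open subset of $V\times V$. Given $U_\nu$, use B\'ezout's theorem to compute an integer $b_\nu$ such that every fiber of every $f_i$ that meets $U_\nu$ has at most $b_\nu$ points outside $U_\nu$, and set
$$
U_{\nu+1}=U_\nu\setminus\bigcup_{i=1}^sT_i(b_\nu+sB).
$$
\end{definition}

These dense open subsets depend only on the data on $V$. Now let $K$ be a finitely generated extension of $k$, let $W$ be a twist over $K$, and put $\Sigma=\varphi(W(K))\subset V(\Kbar)$. For $P\in\Sigma\cap V_i^\circ$, the class $\chi_i(P)$ comes from a $K$-point on the Jacobian of a fiber of $g_i$ over $K$. Therefore
$$
\Lambda_i(P)=P+\ZZ\chi_i(P)
$$
is a subset of $\Sigma$. Moreover, if $\chi_i(P)$ is torsion, then it is killed by the integer $N$ of Lemma \ref{merel}.

\begin{lemma}\label{move}
Let $P\in\Sigma\cap U$. Suppose that $\chi_l(P)$ has infinite order or that $f_l$ is not constant along $f_i$. Then the set
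$$
\Delta=\{Q\in\Lambda_i(P)\cap U:\ \chi_l(Q)\text{ is torsion}\}
$$
is finite. If $\chi_i(P)$ is torsion, then $\#\Delta\leq B$.
\end{lemma}
\begin{proof}
Let $F$ be the fiber of $f_i$ through $P$. We first note that $\chi_l$ has infinite order somewhere on $F\cap U$. Under the first hypothesis this happens at $P$. Under the second it follows from Lemma \ref{fibers}(2), because $\chi_i$ is torsion at infinitely many points of $F$. The section $N\chi_l$ thus has finitely many zeros on $F\cap U$, and $\Delta$ is finite.

Suppose $\chi_i(P)$ is torsion. A morphism from $F$ to an elliptic curve sends points with torsion difference to points with torsion difference. Hence $\chi_i$ is torsion on all of $\Lambda_i(P)$. If $f_l$ is not constant along $f_i$, then Lemma \ref{fibers}(2) gives $\#\Delta\leq B$. Otherwise $\chi_l(P)$ has infinite order, and by Lemma \ref{fibers}(1) the map $\chi_l$ induces a morphism from $F$ to a fixed elliptic curve. The same observation then shows that $\Delta$ is empty.
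\end{proof}

For $P\in V^\circ(\Kbar)$, let $I(P)$ be the set of indices $l$ for which $\chi_l(P)$ has infinite order.

\begin{lemma}\label{dense}
If $\Sigma\cap U_0$ contains a point $P_0$ with $I(P_0)=\{1,\dots,s\}$, then $\Sigma$ is Zariski dense.
\end{lemma}
\begin{proof}
Let $\Sigma^*$ be the set of $P\in\Sigma\cap U$ with $I(P)=\{1,\dots,s\}$, and let $Y$ be its closure in $V_\Kbar$. Take $P\in\Sigma^*$ and any $i$. By Lemma \ref{move}, all but finitely many points of the infinite set $\Lambda_i(P)$ lie in $\Sigma^*$. So $Y$ contains the fiber of $f_i$ through $P$.

The points of $V_i^\circ$ whose fiber is not contained in $Y$ form the set $f_i^{-1}(f_i(V_i^\circ\setminus Y))$. This set is open, as $f_i$ is smooth on $V_i^\circ$. It misses $\Sigma^*$, and hence it misses $Y$. Every chain that starts in $Y$ therefore stays in $Y$. By the choice of $U_0$, the chains that start at $P_0$ have a dense set of endpoints, so $Y=V_\Kbar$.
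\end{proof}

So far we have not excluded the Kummer type. Together with Merel's bound, Lemma \ref{dense} already extends Theorem \ref{old} to any dimension. The next proposition replaces that bound.

\begin{proposition}\label{efficient}
Suppose the fibrations are not of Kummer type. If $\Sigma$ meets $U_s$, then $\Sigma$ is Zariski dense.
\end{proposition}
\begin{proof}
Let $P\in\Sigma\cap U_{\nu+1}$ and suppose $l\notin I(P)$. We claim that there is a point $Q\in\Sigma\cap U_\nu$ with $I(Q)\supset I(P)\cup\{l\}$. Choose $i$ such that $f_l$ is not constant along $f_i$. Then Lemma \ref{move} applies to every index $l'\in I(P)\cup\{l\}$. Remove from $\Lambda_i(P)$ the points outside $U_\nu$ and the points of $U_\nu$ at which one of these $\chi_{l'}$ is torsion. If $\chi_i(P)$ has infinite order, we have removed finitely many points from an infinite set. If $\chi_i(P)$ is torsion, we have removed at most $b_\nu+sB$ points, whereas $\#\Lambda_i(P)>b_\nu+sB$ by Definition \ref{defU}. In both cases a point $Q$ remains, and the claim follows.

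Starting in $U_s$ and using the claim at most $s$ times, we reach a point to which Lemma \ref{dense} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainone}]
Take $Z=V\setminus U_s$. Given an arbitrary extension $K$, the twist and its point descend to a finitely generated subfield $K_0\supset k$, with $\varphi$ defined over $\overline{K_0}$. By Proposition \ref{efficient}, the $K_0$-points are already dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintwo}]
We work over $\kbar$. Suppose that $f_l$ is constant along every $f_i$. Its $j$-map, viewed as a regular function on $V^\circ$, is constant on the fibers of every $f_i$. It is then constant along chains, and hence constant. This settles case (1).

Now let $V$ be a surface and $s=2$. Over $\kbar(V)$, the curve $J_l$ is the twist of a curve $E_0/\kbar$ by a character $\kappa$. Let $V'\to V$ be a smooth projective model of the cyclic extension defined by $\kappa$. The map $\chi_l$ induces a nonconstant rational map $V'\dashrightarrow E_0$, so $V'$ is irregular. Since $\kappa$ is trivial over $L_i(\gV_i)$, the general fiber of each $f_i$ splits completely in $V'$. The Stein factorizations of the maps $V'\to C_i$ are thus two different elliptic fibrations, with the same general fibers as the $f_i$.

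A surface with two elliptic fibrations has Kodaira dimension at most $0$. By the classification of surfaces \cite{Beauville} there are two possibilities. In the first, $V'$ is birationally ruled over a curve $D$ of positive genus. Then $V$ is uniruled, and the general fibers of both fibrations dominate $D$, so they are isogenous to $D$. In the second, the minimal model of $V'$ is abelian or bielliptic, so it has an \'etale cover by an abelian surface. The general fibers are then images of translates of two distinct elliptic subgroups $E_1$ and $E_2$, and $E_1\times E_2$ dominates $V$. In either event both $j$-maps are constant, so neither (2) nor (3) holds.

Finally, the transcendental lattice of a K3 surface dominated by $E_1\times E_2$ has rank at most that of $E_1\times E_2$, which is at most $4$. Its Picard number is therefore at least $18$.
\end{proof}

For surfaces, the criterion can be put in terms of torsion orders alone, as in \cite{vL}, but with a bound that is independent of the field.

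\begin{proposition}
Let $V$ be a surface with two fibrations that are not of Kummer type. One can compute an integer $x$ with the following property, for $\{i,l\}=\{1,2\}$, every extension $K$ of $k$, and every twist $W$ over $K$. If $\varphi(W(K))$ contains a point $P\notin T_i(x)$ on a smooth fiber $F\not\subset T_l(x)$ of $f_i$, then $W(K)$ is Zariski dense.
\end{proposition}
\begin{proof}
Let $Z$ be as in Theorem \ref{mainone}. Let $b$ bound $\#(F\cap Z)$ for the smooth fibers $F\not\subset Z$ of both fibrations, and require $x\geq b$. If $F\not\subset Z$ and $P\notin T_i(b)$, then $\Lambda_i(P)$ has a point outside $Z$, and we are done.

Only finitely many fibers $F$ lie in $Z$. For each of them we can decide, by specializing to a number field, whether $\chi_l$ is torsion at its generic point. If it is, we require $x$ to be at least its order, so that $F\subset T_l(x)$. If not, only finitely many points of $F$ lie in $T_l(b)$ or on a fiber of $f_l$ that is singular or contained in $Z$. We require $x$ to be at least their number. Then $\Lambda_i(P)$ contains a point to which the first paragraph applies, with $l$ in place of $i$.
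\end{proof}

\section{Examples}\label{examples}

Let $k=\QQ(\sqrt{-7})$, let $\mathfrak p$ be a prime of $k$ above $2$, and let $E=X_0(49)$, which has complex multiplication by the integers of $k$. Put $k_n=k(E[\mathfrak p^n])$. Then $E(k_n)$ is finite for every $n$. This is the case $q=7$ of the results of Coates and Li \cite{CL} on the Gross curves of $\QQ(\sqrt{-q})$ for primes $q\equiv7\bmod16$.

\begin{proof}[Proof of Theorem \ref{mainthree}]
(1) Take $V=E\times E$ with its two projections, and let $\alpha_i$ be $-1$ on the fibers. Each set $V(k_n)$ is finite, while their union contains the dense set $E[\mathfrak p^\infty]^2$.

\smallskip
(2) Let $E_1=E$, and let $E_2,E_3$ be geometrically nonisogenous elliptic curves over $k$ with rational $2$-torsion and without complex multiplication. Put $A'=E_2\times E_3$ and $A=E_1\times A'$, with coordinates $z_1,z_2,z_3$. The group $\Gamma=A'[2]\cong(\ZZ/2\ZZ)^4$ acts on $A/\{\pm1\}$ by translation. Let $V$ be a $\Gamma$-equivariant resolution of $A/\{\pm1\}$ on which the projections $f_i$ to the Kummer surfaces of the $A/E_i$ are morphisms. It is geometrically simply connected \cite{Spanier}, and chains of type $(1,2,3)$ join its general points. Let $\alpha_i$ be induced by $z_i\mapsto-z_i$. These maps commute with $\Gamma$.

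Fix $n$, put $K=k_n(A')^\Gamma$, and let $W$ be the twist of $V$ by the $\Gamma$-extension $k_n(A')/K$. The points of $W(K)$ are the $\Gamma$-equivariant rational maps $\psi\colon A'\dashrightarrow V$ over $k_n$. Each $c\in E[\mathfrak p^n]$ gives such a map $z\mapsto\pm(c,z)$, whose image is dense in the surface $z_1=\pm c$. As $n$ grows, these surfaces are dense in $V$. So it suffices to show that $W(K)$ is not dense.

Let $Y$ be the closure of the image of some $\psi$. We may discard those $\psi$ for which $Y$ lies in the exceptional locus of $V\to A/\{\pm1\}$ or in the fixed locus of a nontrivial element of $\Gamma$. Then $\Gamma$ acts faithfully on $Y$. A curve dominated by $A'$ has geometric genus at most one and admits no faithful action of $(\ZZ/2\ZZ)^4$, so $Y$ is a surface.

The three forms $dz_a\wedge dz_b$ descend to regular forms on $V$. Their pull-backs to $A'$ span a space of dimension at most one, and hence so do their restrictions to $Y$. A component of the preimage of $Y$ in $A$ therefore has constant Gauss map, so it is a translate of an abelian surface. As the $E_i$ are pairwise nonisogenous, $Y$ is given by $z_i=\pm c$ for some $i$ and some $c\in E_i(\kbar)$. The set $\{\pm c\}$ is not stable under translation by $E_i[2]$, so $i=1$.

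If $2c\neq0$, then $\psi(z)=\pm(c,\theta(z))$ for a unique surjective morphism $\theta\colon A'\to A'$ over $\kbar$. Every element of $\operatorname{Gal}(\kbar/k_n)$ sends $(c,\theta)$ to $\pm(c,\theta)$. It fixes the linear part of $\theta$, which is a nonzero element of $\operatorname{End}(A'_\kbar)=\ZZ^2$, so the sign is $+$. In all cases $c$ thus belongs to the finite set $E(k_n)\cup E[2]$, and $W(K)$ is not dense.

\smallskip
(3) Let $\Phi$ be a general form of bidegree $(4,4)$ over $\QQ$ without zeros on $(\PP^1\times\PP^1)(\mathbb R)$. The double cover $V\colon y^2=\Phi$ is a K3 surface, and its two projections are elliptic fibrations with nonconstant $j$-maps. Let $\alpha_1=\alpha_2=\iota$ be the covering involution. Its fixed curve $R$ is smooth of genus $9$ and has no rational points. For $L=\QQ(R)$, the set $R(L)$ is therefore the finite group $\operatorname{Aut}(R)$, and each of its elements lies over the generic point of $R$.

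Let $u$ be an indeterminate, put $K=L(u^2)$, and let $W$ be the twist $u^2y^2=\Phi$. A point of $W(K)$ is a morphism $\psi\colon\PP^1_L\to V_L$ with $\psi(-u)=\iota\psi(u)$, and in particular $\psi(0)\in R(L)$. Suppose $\psi$ is nonconstant. It defines a rational map $\PP^1\times R\dashrightarrow V$, and the closure of the image is irreducible and contains both $R$ and a rational curve. This map is thus dominant, which is impossible as $V$ is not uniruled. Hence $W(K)=R(L)$ is finite and nonempty. Any set $Z$ as in Theorem \ref{mainone} must then contain the generic point of $R$.
\end{proof}

\end{document}
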